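# Exact Landau Plateau and Size Dependence of the Critical Velocity of Moving Objects in the Generalized Nonlocal Gross–Pitaevskii Model of He II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional simulations of the generalized nonlocal Gross–Pitaevskii (GP) model indicate that the critical velocity of a small object in superfluid ⁴He is close to the Landau value, whereas that of a large object follows the vortex-nucleation curve of a model without rotons. We derive this behavior from the nonlinear equation in two and three dimensions, for an obstacle of any height, size and shape, when the roton minimum is sufficiently narrow. If an explicit roton coupling constant $g$ is positive, the critical velocity on the plateau equals the Landau velocity exactly. For a roton minimum of arbitrary width, we prove the same equality for weak obstacles. If $g<0$, the energy barrier protecting any steady flow vanishes at the Landau velocity. For a narrow minimum we also show that rotons leave vortex nucleation unchanged over finite times, and we obtain the roton emission rate of a strong obstacle.

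## Preface

According to Landau, an object moving through He II can emit rotons once its speed exceeds the smallest phase velocity of the excitation spectrum. Experiments on negative ions confirmed this threshold and showed that it competes with vortex creation in a way that depends on pressure [1].

Müller, Skrbek, Sergeev and Krstulovic [2] recently studied both processes with a nonlocal GP equation built on the measured dispersion curves. Their simulations of moving disks give a critical Mach number that is nearly constant at small diameters, and close to the Landau value. This plateau widens with pressure. At large diameters the curves for all pressures appear to merge with that of the local GP equation. A comparable study in three dimensions was computationally out of reach.

Here we obtain these features analytically, in both dimensions, and give a condition under which the plateau is exact. The theorems require either a narrow roton minimum or a weak obstacle.

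## I. Introduction

### A. The roton minimum and the Landau velocity

Let $\omega(k)$ be the dispersion relation and $c$ the speed of sound. The phase velocity $c_p=\omega/k$ is smallest at a wave number $k_L$ near the roton minimum. The Landau Mach number $M_L=c_p(k_L)/c$ falls from 0.247 at zero pressure to 0.128 at 24 bar [2].

Landau's argument gives only an upper bound on the critical velocity, and there are two reasons to doubt that the bound is reached. The liquid passes the sides of an obstacle faster than the obstacle itself moves. Moreover, the energy of a roton in the comoving frame tends to zero at $M_L$, so that the flow becomes arbitrarily sensitive to perturbations. The interaction between rotons therefore has to be taken into account.

### B. Earlier work on the critical velocity of an obstacle

Vortex nucleation in the local GP equation was described by Frisch, Pomeau and Rica [3]. Rigorous existence results for steady flows of that equation are given in Refs. [4–6].

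For models with rotons, Pomeau and Rica [7] found a density pattern that turns into a Cherenkov wake at the Landau speed, and sketched a weak-amplitude analysis. Berloff and Roberts [8] introduced the model used below and applied it to moving ions. Müller and Krstulovic [9] computed the plateau at zero pressure. For two spheres they bracketed the critical Mach number in $[0.24,0.25]$ and $[0.231,0.25]$, with $M_L=0.245$. Reference [2] added the pressure dependence. We know of no proof of the plateau.

The idea that roton repulsion stabilizes a uniform stream at the Landau velocity is due to Pitaevskii [10], and Baym and Pethick [11] developed it for a Bose gas. Our constant $g$ is of this kind, and it includes an induced mean flow of Davey–Stewartson type [12]. The new step is to control the coupling of these rotons to a strongly nonlinear flow past an obstacle, uniformly up to $M_L$. Our emission formula extends the weak-impurity drag formula of Ref. [13] to such flows.

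## II. The generalized nonlocal Gross–Pitaevskii model

We work in $\mathbb R^d$, $d=2,3$, with $\hbar=m_4=n_0=c=1$. The healing length is then $\xi=1/\sqrt2$, and speeds are Mach numbers. In the frame of an obstacle moving with velocity $Ue_1$, the model of Refs. [2,8] reads

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+iU\partial_1+W\rho+G'(\rho)+V\Big]\psi,\qquad \rho=|\psi|^2-1. \tag{1}
$$

Here $G'(\rho)=\chi[(1+\rho)^{1+\gamma}-1]/f$, with $G(0)=0$, $f=1+\chi(1+\gamma)$ and $\chi,\gamma\ge0$. We write $G_j=G^{(j)}(0)$. The operator $W$ is a convolution whose symbol $\hat W(k)$ is real, radial, bounded and continuous, with $\hat W(0)=1/f$. The phase velocity is given by

$$
c_p^2(k)=k^2/4+\hat W(k)+G_2 .
$$

The obstacle $V\ge0$ is any Schwartz function. This includes the high Gaussian barriers of Ref. [2].

A *steady flow* is a bounded, time-independent solution with $\nabla\psi,\rho\in L^2$. It is a critical point of

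$$
F=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12\rho W\rho+G(\rho)+V\rho\Big]dx-U\mathcal P,
$$

where $\mathcal P$ is the momentum (Appendix A). The flow is *stable* if the second variation of $F$ is nonnegative on compactly supported perturbations. It is *strictly stable* if the second variation is positive on all finite-energy perturbations other than a global phase rotation. We define

$$
M^{\rm crit}=\inf\{U\ge0:\ \text{no stable steady flow exists at speed }U\}.
$$

To describe a narrow roton minimum, take a *reference model* with kernel $W_0$ and phase velocity $c_0(k)$. The main example is the local model, $\hat W_0\equiv1/f$. Let $M_v$ be the infimum of the speeds at which the reference model has no strictly stable flow past $V$. For the local model, this is the vortex-nucleation threshold.

Fix $k_L>0$ and $0<M_L<\inf c_0$. Let $\beta$ be smooth and supported in $[-1,1]$, with $\beta(0)=1$ and $0\le\beta<1$ elsewhere. The *narrow-roton model* of width $\sigma$ is

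$$
W=W_0-B,\qquad \hat B(k)=\beta\Big(\frac{k-k_L}{\sigma}\Big)\big[c_0^2(k)-M_L^2\big]. \tag{2}
$$

Its Landau Mach number is $M_L$ for every $\sigma$, so $B$ is not small as an operator. We call the set $\big||\mathbf k|-k_L\big|\le\sigma$ the *shell*.

## III. Results

Put $K=k_L^2/4=(k_L\xi)^2/2$ and define the roton coupling constant

$$
g=4K+G_4-12M_L^2-\frac{(3K-G_3-3M_L^2)^2}{c_p^2(2k_L)-M_L^2}-\frac{2(K-G_3-3M_L^2)^2}{1-M_L^2}. \tag{3}
$$

For the model (2), $g$ is independent of $\sigma$ once $\sigma$ is small.

**Theorem 1 (arbitrary obstacle).** *Fix $V$ and consider the model (2) in dimension 2 or 3.*

*(a) We have $M^{\rm crit}\le M_L$ and $\liminf_{\sigma\to0}M^{\rm crit}\ge\min(M_L,M_v)$. For the local reference model, $M_v>0$.*

*(b) If $M_L<M_v$ and $g>0$, there is $\sigma_0>0$ such that*
$$M^{\rm crit}=M_L\qquad\text{for all }\sigma<\sigma_0 .$$

*(c) Suppose that stable flows of speed $U$ exist along a sequence $\sigma\to0$, with $\|\psi\|_\infty+\|\nabla\psi\|_2+\|\rho\|_2$ bounded. Then the reference model has a stable flow of speed $U$.*

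Take the local reference model, with $\chi$, $\gamma$ and the obstacle profile fixed. Then $M_v$ depends only on the scaled diameter $D/\xi$. In physical units, define

$$
v^{\rm crit}(D,P)=c(P)\,\min\big\{M_L(P),\ M_v\big(D/\xi(P)\big)\big\}. \tag{4}
$$

At each speed below (4), the proof gives stable flows that remain bounded as $\sigma\to0$. By (a) and (c), none exist above (4), provided that the local model itself has no stable flow above $M_v$.

Equation (4) accounts for the three features seen in Ref. [2]. There is a plateau at $M_L$. The set of scaled diameters on it, $\{M_v(D/\xi)>M_L(P)\}$, grows with pressure because $M_L$ decreases. Off the plateau, all pressures share one curve, which is that of the local model with the same $\chi$ and $\gamma$.

The next theorem places no restriction on the width of the roton minimum.

**Theorem 2 (arbitrary spectrum).** *Let $d=2,3$, and suppose that $c_p$ has its minimum $M_L>0$ at a single wave number $k_L>0$.*

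*(a) If $g>0$, there is $\varepsilon_0>0$ such that $M^{\rm crit}=M_L$ whenever*
$$\|V\|_2+\min(\|V\|_{4/3},\|\nabla V\|_{4/3})<\varepsilon_0 .$$

*(b) Let $g<0$, and let $\hat W$ be $C^2$ near $k_L$. Consider any steady flow past any obstacle, at a speed $U<M_L$ close to $M_L$. It can be deformed continuously into a state of lower $F$ so that, along the way, the density changes by at most $C(M_L-U)^{1/2}$ and $F$ rises by at most $C(M_L-U)^{2-d/2}$. The constant $C$ is independent of the obstacle.*

For a Gaussian of height $V_0$ and width $\ell$, the condition in (a) holds when $V_0\ell^{d/2}$ is small.

The sign of $g$ thus separates two kinds of threshold. For $g>0$, the flows we construct minimize $F$ against roton wave packets up to a fixed strength, however close $U$ is to $M_L$. For $g<0$, no flow has this property.

Table I gives Eq. (3) for the parameters tabulated in Ref. [2], with $k_L$ approximated by the roton wave number. We use $\gamma=2.8$ and the value $\chi=0.1$ of Ref. [9], so that $G_3=0.771$ and $G_4=1.388$.

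| $P$ (bar) | $K$ | $M_L$ | $g$ for $\chi=0.1$ | $g$ for $\chi=0$ | $w_*$ |
|---|---|---|---|---|---|
| 0 | 1.177 | 0.247 | 4.1 | −0.1 | −5.1 |
| 2 | 1.290 | 0.229 | 4.2 | −0.4 | −5.3 |
| 5 | 1.384 | 0.202 | 4.3 | −0.8 | −5.5 |
| 10 | 1.673 | 0.174 | 4.1 | −2.0 | −5.8 |
| 24 | 2.225 | 0.128 | 2.6 | −5.4 | −4.9 |

*Table I. Roton coupling for the model (2) with the local reference kernel. For a general kernel and $\chi=0.1$, the condition $g>0$ is equivalent to $f\hat W(2k_L)>w_*$.*

In this model the beyond-mean-field term makes the coupling positive at all five pressures. The analytic helium kernel of Ref. [9] has $K\approx1.236$ and $c_p^2(2k_L)\approx3.43$, which gives $g\approx3.2$, so Theorem 2(a) applies to it. In contrast, a kernel with $\omega(2k_L)$ close to $2\omega(k_L)$, as on the Pitaevskii plateau, makes the first denominator in Eq. (3) small and $g$ negative.

We turn to time-dependent flows. In the model (2), put

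$$
b(p)=\beta(p)[c_0^2(k_L)-M_L^2],\qquad c_*(p)=[c_0^2(k_L)-b(p)]^{1/2}.
$$

Let $\mathcal P_{\rm rot}(t)$ be the momentum of the Bogoliubov quasiparticles created in the shell, as defined in Appendix D.

**Theorem 3 (vortices and roton emission).** *Let $\psi_0$ be a steady flow of the reference model past an arbitrary obstacle, with $\rho_0=|\psi_0|^2-1$. Let $\psi(t)$ solve the model (2) with $\psi(0)=\psi_0$.*

*(a) Let $U(t)$ be continuous, and suppose that the corresponding reference solution $\psi^0(t)$ lies in $\psi_0+C([0,T];H^2)$. Then $\psi\to\psi^0$ uniformly on $\mathbb R^d\times[0,T]$ as $\sigma\to0$. In particular, on any given loop where $\psi^0(t)\neq0$, the two circulations agree for small $\sigma$.*

*(b) Let $U\in(0,\inf c_0)$ be constant and equal to the speed of $\psi_0$. If $U$ is not a critical value of $c_*$, then*

$$
\lim_{t\to\infty}\lim_{\sigma\to0}\frac{\mathcal P_{\rm rot}(t)}{\sigma t}
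=\frac{\pi k_L^d}{(2\pi)^dU}\int dp\int_{|\mathbf n|=1}d\mathbf n\;b(p)^2\,|\hat\rho_0(k_L\mathbf n)|^2\,\delta\big(c_*(p)-Un_1\big). \tag{5}
$$

Reference [2] detects vortices by accelerating the obstacle and waiting a finite time. By part (a), that test is insensitive to narrow rotons.

The rate (5) vanishes for $U<M_L$. For $U>M_L$ it is positive unless $\hat\rho_0$ vanishes on the whole cap $n_1>M_L/U$. Hence, for $M_L<U<M_v$, the obstacle emits rotons without shedding vortices. Its strength enters only through the density form factor of the reference flow.

## IV. Conclusions

For a narrow roton minimum, we have reduced the critical velocity of an arbitrary obstacle to the Landau velocity and the threshold of a roton-free model, in two and three dimensions. When rotons repel, the Landau plateau is exact. It is also exact for weak obstacles and a minimum of any width.

The constants $\sigma_0$ and $\varepsilon_0$ have not been estimated, and $\sigma_0$ depends on the obstacle. We therefore have not proved that the plateau is exact for an ion with the measured helium spectrum. Stability here means energetic stability, and $M_v$ must still be found from the reference equation.

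## Appendix A: Coordinates and general properties

**Coordinates.** Let $\psi_0$ be a steady flow. Equation (1) gives $\nabla\psi_0\in H^1$. Hence $\rho_0,W\rho_0\in H^2$ and $\psi_0\in C^2$. Outside a large ball, $\psi_0$ has no zeros. Its phase there is single valued, because in two dimensions a net winding would contradict $\nabla\psi_0\in L^2$.

Across an annulus $R<|x|<2R$, interpolate the density to 1 and the phase to its mean over the annulus. This defines $(\eta_0,\theta_0)$ everywhere and puts $\psi_0$ in the form

$$
\psi=m+\varphi,\qquad m=\sqrt{1+\eta}\,e^{i\theta},
$$

with $\varphi$ compactly supported. This representation allows zeros of $\psi_0$, such as vortices hidden inside the obstacle.

We keep $\varphi$ fixed and use $z=(\eta,u)$, $u=\nabla\theta$, as coordinates near $\psi_0$. The phase is recovered from $u$ by fixing its mean over a ball disjoint from the support of $\varphi$. A global phase rotation brings any nearby field into this gauge, so a local minimizer in $z$ is a stable steady flow. The momentum is $\mathcal P=\int[\mathrm{Im}(\bar\psi\partial_1\psi)-\partial_1\theta]$.

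We use the spaces

$$
H=H^1\times L^2,\qquad X=H^2\times H^1,\qquad Y=L^2\times H^1,
$$

whose second components are gradient fields. Brackets denote the $L^2$ pairing, and $\Pi$ is the projection onto gradient fields. By the Poincaré inequality, $\|z_0\|_X\to0$ as $R\to\infty$. Strict stability means that $F''(z_0)$ is positive on $H\setminus\{0\}$.

Up to a constant, $F=F_\infty+\mathcal R$, where

$$
F_\infty=\int\Big[\frac{|\nabla\eta|^2}{8(1+\eta)}+\tfrac12\eta W\eta+G(\eta)+\tfrac12(1+\eta)|u|^2-U\eta u_1\Big]
$$

and, with $q=2\mathrm{Re}(\bar m\varphi)+|\varphi|^2$,

$$
\mathcal R=\int\Big[\mathrm{Re}\big(\bar m(-\nabla^2+2iU\partial_1)\varphi\big)+G(\eta+q)-G(\eta)+V(\eta+q)\Big]+\langle q,W\eta\rangle+\tfrac12\langle q,Wq\rangle .
$$

The Hessian $L=F_\infty''(0)$ satisfies

$$
\langle z,Lz\rangle=\langle\eta,\Lambda_U\eta\rangle+\|u-U\Pi(\eta e_1)\|_2^2,\qquad \Lambda_U(\mathbf k)=c_p^2(k)-U^2n_1^2, \tag{A1}
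$$

where $\mathbf n=\mathbf k/k$.

**Estimates.** Let $\|z\|_*=\|\eta\|_{W^{2,\infty}}+\|u\|_{W^{1,\infty}}+\|W\eta\|_\infty$. The following facts come from Hölder's inequality and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. The constants are uniform in $\sigma$.

(i) $F'$ takes values in $Y$, and $F''$ is bounded both as a map $X\to Y$ and as a form on $H$. In both norms,
$$F''(z_0+s+r)-F''(z_0)=O(\|s\|_*+\|r\|_X).$$
The same holds for $F_\infty$. For the $u$ component of $\mathcal R'$, note that the gauge condition gives it the form $\nabla(-\nabla^2)^{-1}h$, with $h\in L^2$ compactly supported and of zero mean. This lies in $H^1$.

(ii) $\mathcal R''(z_0)$ is bounded from $H$ to $Y$ and compact as a form on $H$. Indeed, it contains no derivatives of $(\eta,\theta)$, and each term has a compactly supported factor. The contribution of $B$ to it is $O(\sigma^{1/2})$, because

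$$
\|Bh\|_2\le C\sigma^{1/2}\|h\|_1,\qquad \|Bh\|_\infty\le C\sigma^{1/2}\|h\|_2 . \tag{A2}
$$

(iii) With $Z=(\eta,\nabla\eta,u)$ and $|\eta|,|\eta'|\le1/3$,

$$
|F_\infty(z+z')-F_\infty(z)-F_\infty(z')-\langle z,Lz'\rangle|\le C\int\big(|Z|^2|Z'|+|Z||Z'|^2\big). \tag{A3}
$$

If $z_n'\rightharpoonup0$ in $X$, then $|Z_n'|$ and $|Z_n'|^2$ tend weakly to zero in $L^2$, and $\mathcal R(z+z_n')\to\mathcal R(z)$, by Rellich's theorem. This gives a splitting of Brezis–Lieb type:

$$
F(z+z_n')=F(z)+F_\infty(z_n')+o(1). \tag{A4}
$$

**Proof that $M^{\rm crit}\le M_L$.** If $U>M_L$, then $\Lambda_U<0$ near $\pm k_Le_1$. By (A1) and density, $L$ is negative on some compactly supported $(\eta,\theta)$. Translate this perturbation to infinity. The second variation about any steady flow then tends to the same negative value, so no steady flow is stable.

**Proof of Theorem 1(c).** Equation (1) bounds $\nabla\psi$ in $H^1$. A subsequence therefore converges locally uniformly, with $\rho$ converging weakly in $H^2$. By (A2), the terms containing $B$ disappear from the equation and from the second variation on any fixed compactly supported perturbation. The limit is a stable steady flow of the reference model. ∎

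## Appendix B: The roton interaction

Let $a=Ae^{ik_Lx_1}+\text{c.c.}$, with $\hat A$ supported in a ball of small radius $\kappa$. Define

$$
s=\big(a,\ U\Pi(ae_1)\big),\qquad Q=\langle a,\Lambda_Ua\rangle .
$$

Then $Ls=(\Lambda_Ua,0)$ and $\|a\|_4^4=6\|A\|_4^4$. By Young's inequality, a multiplier that is smooth near $\pm k_Le_1$ acts on $a$ as its value at those points, up to an $L^4$ error $O(\kappa)\|a\|_4$.

The cubic and quartic parts of $F_\infty$ are

$$
F_3=\int\Big[-\frac{\eta|\nabla\eta|^2}{8}+\frac{G_3\eta^3}{6}+\frac{\eta|u|^2}{2}\Big],\qquad
F_4=\int\Big[\frac{\eta^2|\nabla\eta|^2}{8}+\frac{G_4\eta^4}{24}\Big].
$$

Three wave vectors near $\pm k_Le_1$ cannot sum to zero, so $F_3(s)=0$. With $S=F_3'(s)$, we have $\|S\|_Y\le C\|a\|_4^2$ and

$$
F_\infty(s)=\tfrac12Q+F_4(s)+O(\|a\|_4^5),\qquad F_\infty'(s)=Ls+S+O_Y(\|a\|_4^3). \tag{B1}
$$

The spectrum of $S$ lies near $0$ and $\pm2k_Le_1$, where $L$ is invertible. We put $y=-L^{-1}S$.

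**Lemma 1.** *As $\kappa\to0$ and $U\to M_L$,*

$$
F_4(s)+\tfrac12\langle S,y\rangle=\int\Gamma(n_1)\,\big|\widehat{|A|^2}\big|^2\frac{d\mathbf k}{(2\pi)^d}+o(\|a\|_4^4),
$$

*where $\Gamma$ is continuous and $\min\Gamma=\Gamma(\pm1)=g/4$.*

*Proof.* Write $M=M_L$. To leading order,

$$
a^2=2|A|^2+E,\qquad |\nabla a|^2=4K(2|A|^2-E),\qquad \nabla^2a=-4Ka,\qquad u=Mae_1,
$$

where $E=A^2e^{2ik_Lx_1}+\text{c.c.}$ Hence $F_4(s)\simeq(K+G_4/4)\int|A|^4$. The components of $S=(h,v)$ are

$$
h=\frac{|\nabla a|^2}{8}+\frac{a\nabla^2a}{4}+\frac{G_3a^2+|u|^2}{2}\simeq\nu|A|^2+\frac{\nu-2K}{2}E,\qquad v\simeq M\Pi(a^2e_1),
$$

with $\nu=G_3+M^2-K$. The errors are $o(\|a\|_4^2)$ in $L^2$. By (A1),

$$
-\langle S,y\rangle=\langle h+Uv_1,\Lambda_U^{-1}(h+Uv_1)\rangle+\|v\|_2^2 .
$$

Near $\mathbf k=0$ we have $\Lambda_U\simeq1-M^2n_1^2$. Near $\pm2k_Le_1$ we have $\Lambda_U\simeq c_p^2(2k_L)-M^2$ and $n_1^2\simeq1$. Since $\|E\|_2^2=2\int|A|^4$, we obtain

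$$
\Gamma=K+\frac{G_4}{4}-M^2-\frac{(G_3+3M^2-3K)^2}{4[c_p^2(2k_L)-M^2]}-\Big[2M^2n_1^2+\frac{(\nu+2M^2n_1^2)^2}{2(1-M^2n_1^2)}\Big].
$$

The last bracket equals $(\nu+2)^2/[2(1-M^2n_1^2)]-2\nu-2$, which is largest at $n_1^2=1$. At that point $4\Gamma=g$. ∎

**Soft and hard modes.** Suppose that $g>0$, and let $\Sigma=\{\mathbf k:\Lambda_{M_L}(\mathbf k)<\tau\}$. Since $\Lambda_{M_L}=(c_p^2-M_L^2)+M_L^2(1-n_1^2)$, this set shrinks to $\pm k_Le_1$ as $\tau\to0$. For the model (2), it also lies in the shell. By Lemma 1 we can fix $\tau$, independently of small $\sigma$, so that

$$
F_4(s)+\tfrac12\langle S,y\rangle\ge\tfrac{g}{48}\|a\|_4^4 \tag{B2}
$$

whenever $\hat a$ is supported in $\Sigma$ and $U\le M_L$ is close to $M_L$.

We call such an $s$ *soft*, and we set $N(s)^2=Q+\|a\|_4^4$. We call $r=(\eta,u)$ *hard* if $\hat\eta=0$ on $\Sigma$. Every $z$ is uniquely of the form $s+r$. The field $y$ is hard, and $\langle Ls,r\rangle=0$ for all hard $r$. By (A1), the restriction of $L$ to hard fields is coercive on $H$ and invertible from $X$ to $Y$, with bounds that depend on $\tau$ but not on $\sigma$ or $U$.

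The symbol $\hat W-\Lambda_U$ is smooth near $\pm k_Le_1$. Therefore, for $N\le1$,

$$
\|s\|_*\le C\big(\|a\|_\infty+|\Sigma|^{1/2}Q^{1/2}\big)\le CN^{1/2}. \tag{B3}
$$

Write $r=y+r'$. Taylor's formula, (B1) and (B2) give

$$
F_\infty(s+r)\ge\tfrac12Q+\tfrac{g}{48}\|a\|_4^4+\tfrac12\langle r',Lr'\rangle-C(N^{1/2}+\|r\|_X)\big(\|a\|_4^4+\|r'\|_H^2\big).
$$

Consequently,

$$
F_\infty(s+r)\ge0\quad\text{when } N(s)\text{ and }\|r\|_X\text{ are small.} \tag{B4}
$$

**Proof of Theorem 2(b).** Choose a Schwartz function $A_1$ with compactly supported Fourier transform. Stretch it in the transverse directions until the spectrum of $|A_1|^2$ is concentrated near $n_1^2=1$. Since $g<0$, the integral in Lemma 1 then has a value $-I<0$.

Put $\epsilon^2=M_L-U$ and $A(x)=\lambda\epsilon A_1(\epsilon x)$. On the spectrum of $a$ we have $\Lambda_U=O(\epsilon^2)$. Hence

$$
F_\infty(s+y)\le\epsilon^{4-d}\big[C\lambda^2-I\lambda^4+o(1)\big],
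$$

uniformly for bounded $\lambda$. Let $\lambda$ increase from zero to a fixed value at which the bracket is negative. By (A4), adding a distant translate of this compact path to the steady flow changes $F$ by the same amounts, up to an arbitrarily small error. The density changes by $O(\epsilon)$. ∎

## Appendix C: Stable flows up to the Landau velocity

We prove the lower bounds on $M^{\rm crit}$. If one of them failed, there would be speeds $U_j<M_L$, with $U_j\to U$, at which no stable flow exists, in one of two settings.

* **Setting I** (Theorem 1). Here $\sigma_j\to0$ and $U<M_v$. In part (a), also $U<M_L$. Let $z_0$ represent a strictly stable reference flow of speed $U$.
* **Setting II** (Theorem 2(a)). Here $W$ is fixed and $V_j\to0$ in the stated sense. Let $z_0=0$ and $\varphi=0$.

We construct a stable flow for all large $j$, which is a contradiction.

If $U=M_L$, take $\Sigma$ from Appendix B. If $U<M_L$, take $\Sigma$ empty; then $\Lambda_{U_j}$ has a positive lower bound $\tau$, and the sign of $g$ is not used. With $\tau$ fixed, choose the coordinates so that $\|z_0\|_X$ is small. The symbols $F$ and $L$ refer to the $j$th problem, and $F_0$ and $L_0$ to the reference problem at speed $U$. Constants are independent of $j$.

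**Step 1: The hard Hessian is uniformly invertible.** Let $\mathcal H=F''(z_0)$. In Setting II, $\mathcal H=L$, and the claim follows from (A1).

In Setting I, $F_0''(z_0)$ is positive, and by (i) and (ii) it is the sum of a coercive form and a compact form. It is therefore coercive. Moreover, as forms on $H$,

$$
\mathcal H=L+\mathcal K+o(1),\qquad \mathcal K=F_0''(z_0)-L_0 .
$$

The fixed operator $\mathcal K$ has the following property:

$$
\text{if } r_j\rightharpoonup0 \text{ in } L^2,\text{ with spectra in a fixed ball, then }\mathcal Kr_j\to0\text{ in }H'. \tag{C1}
$$

Indeed, the $r_j$ and their derivatives are bounded and tend to zero locally uniformly. The part of $\mathcal K$ that comes from $F_\infty$ has coefficients in $L^2$, so dominated convergence applies. The remaining part is compact.

Split a hard field as $r=r_1+r_2$, where $r_2$ is its part in the shell. Any bounded sequence with spectra in the shrinking shells tends weakly to zero. By (C1), the terms of $\mathcal K$ that involve $r_2$ are $o(\|r\|_H^2)$. Off the shell, $L=L_0+o(1)$. Hence

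$$
\langle r,\mathcal Hr\rangle=\langle r_1,F_0''(z_0)r_1\rangle+\langle r_2,Lr_2\rangle+o(\|r\|_H^2)\ge C^{-1}\|r\|_H^2 . \tag{C2}
$$

The hard equation $\mathcal Hr=h$ is thus solvable in $H$. To improve the regularity, write $\mathcal H=F_\infty''(z_0)+\mathcal R''(z_0)$. The first term is a small perturbation of $L$, so on hard fields it is invertible both as a map $H\to H'$ and as a map $X\to Y$. The second term maps $H$ into $Y$. It follows that $\|r\|_X\le C\|h\|_Y$.

**Step 2: Soft modes decouple from the obstacle.** We claim that, uniformly for $N(s)\le1$,

$$
F(z_0+s)=F(z_0)+F_\infty(s)+o(1),\qquad F'(z_0+s)=F_\infty'(s)+o_Y(1). \tag{C3}
$$

In Setting II the two errors are $\int V_ja$ and $(V_j,0)$. We can write $a=\partial_1\tilde a$ with $\|\tilde a\|_4\le C\|a\|_4$, so both tend to zero by hypothesis.

In Setting I, split $\hat a$ with a smooth cutoff at distance $\mu=\sigma^{1/4}$ from $\pm k_Le_1$. The inner part of $a$ is bounded pointwise by $C\mu^{d/4}\|a\|_4$, by Young's inequality. On the rest of $\Sigma$ we have $\Lambda_{U_j}\ge M_L^2(1-n_1^2)\ge\mu^2/C$. By the Cauchy–Schwarz inequality, the outer part is bounded by $C\sigma^{1/2}\mu^{-1}Q^{1/2}$. Thus (B3) gives $\|s\|_*\to0$.

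Now apply (A3) with $z=z_0$ and $z'=s$. The three cross terms vanish in the limit:

* $|\langle z_0,Ls\rangle|\le C\|\hat\eta_0\|_{L^2(\Sigma)}Q^{1/2}\to0$.
* $\int|Z_0|^2|Z'|=O(\|s\|_*)$.
* $\int|Z_0||Z'|^2\to0$, because $|Z'|^2$ is bounded in $L^2$ and tends to zero uniformly.

Since $V\in L^1$, we also have $\mathcal R(z_0+s)-\mathcal R(z_0)=O(\|s\|_*)$. This proves the first relation in (C3).

For the second, (i) gives

$$
F_\infty'(z_0+s)-F_\infty'(z_0)-F_\infty'(s)=\int_0^1[F_\infty''(tz_0+s)-F_\infty''(tz_0)]z_0\,dt=O_Y(\|s\|_*).
$$

The change in $\mathcal R'$ has the same bound. Finally, $F'(z_0)=o_Y(1)$, because $F_0'(z_0)=0$, $U_j\to U$, and $B\to0$ strongly on $L^2$.

**Step 3: Energy bound.** For small $\delta>0$, consider the set

$$
\mathcal N=\{z_0+s+r:\ N(s)\le\delta,\ \|r\|_X\le C_1\delta\}.
$$

By (B1) and (C3), the hard part of $F'(z_0+s)$ has $Y$ norm at most $C\delta+o(1)$. By (i) and (B3), $F''-\mathcal H=O(\delta^{1/2})$ on $\mathcal N$.

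Choose $C_1$ large, then $\delta$ small, then $j$ large. By Step 1 and the contraction principle, the hard part of the equation $F'(z_0+s+r)=0$ has a solution $r(s)$ with $\|r(s)\|_X\le C_1\delta/2$. By (C2), $F$ is strictly convex in $r$ on $\mathcal N$, so $r(s)$ is its unique minimizer at fixed $s$. If $\Sigma$ is empty, $z_0+r(0)$ is the required flow.

Otherwise, Taylor's formula, (B1) and (C3) give, on $\mathcal N$,

$$
F-F(z_0)=\tfrac12Q+F_4(s)+\langle S,r\rangle+\tfrac12\langle r,\mathcal Hr\rangle+O(\delta^{5/2})+o(1).
$$

In Setting I, $\|s\|_*\to0$ implies that $S$ and $y$ tend weakly to zero. By (C1), $\mathcal Hy=-S+o(1)$. In Setting II this relation is exact. Completing the square and using (C2), we find

$$
\langle S,r\rangle+\tfrac12\langle r,\mathcal Hr\rangle\ge\tfrac12\langle S,y\rangle-o(1).
$$

With (B2), this yields

$$
F-F(z_0)\ge\min\big(\tfrac12,\tfrac g{48}\big)N(s)^2-C\delta^{5/2}-o(1). \tag{C4}
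$$

No constant in (C4) depends on the gap $M_L-U_j$. For small $\delta$ and large $j$, every point of $\mathcal N$ with $F\le F(z_0)$ has $N(s)<\delta/4$.

**Step 4: Minimization.** Fix such a $j$. Since $\Lambda_{U_j}\ge M_L^2-U_j^2>0$, the closed convex set $\mathcal N$ is bounded in $X$. A minimizing sequence $z_n$ therefore has a subsequence with a weak limit $z\in\mathcal N$.

The difference $z_n-z$ has a soft part with $N\le4\delta$ and a hard part of norm at most $2C_1\delta$. Thus $F_\infty(z_n-z)\ge0$ by (B4), and (A4) shows that $z$ minimizes $F$ on $\mathcal N$. By Step 3, $z$ has $N(s)<\delta/4$ and $r=r(s)$, so it is an interior point. It is therefore a stable steady flow, which is the required contradiction.

**Positivity of $M_v$.** In the local model at $U=0$, minimize $F$ over real $\psi\in1+H^1$. Since $V\ge0$, we may restrict to $0\le\psi\le1$, and the direct method gives a minimizer. It is positive by the strong maximum principle. Its second variation is

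$$
\int\Big[\psi^2|\nabla\delta\theta|^2+\frac{\psi^2}{4}\Big|\nabla\frac{\delta\rho}{\psi^2}\Big|^2+\big(f^{-1}+G''(\rho)\big)\delta\rho^2\Big],
$$

so it is strictly stable. Steps 1 and 3, with $B=0$ and $\Sigma$ empty, continue it to strictly stable flows at all small $U$. This completes the proofs of Theorems 1 and 2. ∎

## Appendix D: Time-dependent flows

**Proof of Theorem 3(a).** Let $\mathcal G(\psi)=[W\rho+G'(\rho)+V]\psi$. The difference $w=\psi-\psi^0$ obeys

$$
i\partial_tw=\big(-\tfrac12\nabla^2+iU\partial_1\big)w+\mathcal G(\psi^0+w)-\mathcal G(\psi^0)-(B\rho^0)\psi^0,\qquad w(0)=0 .
$$

The linear propagator is unitary on $H^2$. The map $w\mapsto\mathcal G(\psi^0+w)-\mathcal G(\psi^0)$ is Lipschitz on the unit ball of $H^2$, uniformly in $\sigma$. Local existence and Gronwall's inequality give

$$
\sup_{t\le T}\|w\|_{H^2}\le C_T\sup_{t\le T}\|B\rho^0(t)\|_{H^2}, \tag{D1}
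$$

provided that the right side is less than one. The right side tends to zero, because $B\to0$ strongly and $\{\rho^0(t)\}$ is compact in $H^2$. Since $H^2\subset L^\infty$, the claim follows. ∎

**Proof of Theorem 3(b).** Write the steady equation as $L_0z_0=-[F_0'(z_0)-L_0z_0]$. The right side consists of integrable functions, acted on by multipliers that are continuous away from $\mathbf k=0$. Since $U<\inf c_0$, the symbol of $L_0$ is invertible. Hence $\hat\eta_0$ and $\hat\rho_0=\hat\eta_0+\hat q$ are continuous near the shell, and (D1) gives $\|w\|_{H^2}=O(\sigma^{1/2})$.

Put $\tilde w=e^{-i\theta_0}w$. The functions $e^{-i\theta_0}\psi_0-1$, $\nabla\theta_0$, $|\nabla\theta_0|^2$, $\nabla^2\theta_0$ and $W_0\rho_0+G'(\rho_0)+V$ all belong to $L^2$. Therefore

$$
i\partial_t\tilde w=\big(-\tfrac12\nabla^2+iU\partial_1\big)\tilde w+2(W+G_2)\mathrm{Re}\,\tilde w-B\rho_0+h_1+Wh_2,
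$$

where $h_1$ and $h_2$ are bounded by sums of products of two $L^2$ functions, one of which has norm $O(\sigma^{1/2})$. Their Fourier transforms are thus $O(\sigma^{1/2})$ uniformly.

The Bogoliubov amplitudes and the roton momentum are

$$
\alpha_{\mathbf k}=\frac{2c_p\,\widehat{\mathrm{Re}\,\tilde w}+ik\,\widehat{\mathrm{Im}\,\tilde w}}{\sqrt{2\omega}},\qquad
\mathcal P_{\rm rot}=\int_{\rm shell}k_1|\alpha_{\mathbf k}|^2\frac{d\mathbf k}{(2\pi)^d}.
$$

With $\Omega=\omega-Uk_1$, the equation on the shell becomes

$$
\partial_t\alpha_{\mathbf k}=-i\Omega\alpha_{\mathbf k}+\frac{ik\hat B\hat\rho_0}{\sqrt{2\omega}}+O(\sigma^{1/2}).
$$

At fixed $t$, it follows that

$$
|\alpha_{\mathbf k}|^2=\frac{k}{2c_p}|\hat B\hat\rho_0|^2\,\frac{4\sin^2(\Omega t/2)}{\Omega^2}+O(\sigma^{1/2}).
$$

Set $\mathbf k=(k_L+\sigma p)\mathbf n$ and let $\sigma\to0$. Then $\hat B\to b(p)$, $c_p\to c_*(p)$ and $\Omega\to k_L[c_*(p)-Un_1]$, so that

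$$
\lim_{\sigma\to0}\frac{\mathcal P_{\rm rot}}{\sigma t}=\frac{k_L^{d+1}}{2(2\pi)^d}\int dp\,d\mathbf n\;\frac{n_1}{c_*}\,b^2\,|\hat\rho_0(k_L\mathbf n)|^2\,\frac{4\sin^2(\Omega t/2)}{\Omega^2t}.
$$

By hypothesis, zero is a regular value of the limiting $\Omega$. As $t\to\infty$, the last factor may therefore be replaced by $2\pi\delta(\Omega)$. On the resonant set $n_1/c_*=1/U$, which gives Eq. (5). ∎
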